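\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\PNE}{\mathrm{PNE}}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Pure Nash Equilibria in Singleton Resource Graph Games:\\ Universality and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harks, Klimm, and Matuschke determined which non-separable cost functions guarantee a pure Nash equilibrium in resource graph games with arbitrary strategy spaces. We study the same question for singleton strategies, that is, for action graph games. A cost function is \emph{consistent} if every singleton game on any number of disjoint copies of it has a pure Nash equilibrium. It is \emph{finite} if it is given by a table of integers for the loads $0$, $1$, and at least $2$.
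\begin{enumerate}
\item For every $\cls{NP}$ search problem we construct a finite cost function that is consistent if and only if the problem is total. In that case, computing an equilibrium is polynomial-time equivalent to the given problem. The equilibrium problems of consistent finite cost functions therefore coincide with $\cls{TFNP}$, up to polynomial-time Turing reductions.
\item Consistency of finite cost functions is undecidable. In contrast to arbitrary strategy spaces, singleton games admit no effective characterization.
\item A characterization is recovered if equilibria must survive the addition of arbitrary separable costs. This holds exactly for the discrete gradients of potential functions.
\item There are consistent finite cost functions for which computing a pure Nash equilibrium is $\cls{PPAD}$-complete, and others for which it is $\cls{PPA}$-complete.
\end{enumerate}
\end{abstract}

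\section{Introduction}

The designer of a system with shared resources usually knows how the resources behave under load, but not who will use them or which options each user will have. It is therefore natural to ask for cost functions that guarantee a pure Nash equilibrium whatever the players' strategy sets are. This question has been answered for several models, and the answer has typically been a short list of functional forms, each of which comes with a potential function.

Resource graph games (Jiang et al.~\cite{JCL17}) allow the cost of a resource to depend on the loads of other resources. With $m$ resources, the costs are given by a map $\vec c:\Z_{\ge0}^m\to\R^m$. Harks, Klimm, and Matuschke~\cite{HKM21} consider sets of such maps that are closed under disjoint union. For unweighted players who choose arbitrary subsets of resources, they prove that equilibria are guaranteed precisely for costs of the form
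\begin{equation}\label{eq:hkm}
c_r(\vec x)=f_r(x_r)+\sum_{s\ne r}a_{r,s}x_s,\qquad a_{r,s}=a_{s,r}.
\end{equation}
Their counterexamples for all other costs use strategies with two or three resources.

Many of the models that motivate resource graph games let each player choose a \emph{single} resource. This is true of local effect games~\cite{LT03} and of the bilevel load balancing games in~\cite{HKM21}. The class of all singleton resource graph games is the class of action graph games~\cite{JLB11}. Here equilibria exist well beyond~\eqref{eq:hkm}, and for different reasons. In the following examples, the game is played on any number of copies of $\vec c$.

\begin{example}[Marginal costs]
If $c_r(\vec x)=\Phi(\vec x)-\Phi(\vec x-\vec 1_r)$ for some function $\Phi$, then the sum of $\Phi$ over all copies is an exact potential in the sense of Monderer and Shapley~\cite{MS96}.
\end{example}

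\begin{example}[Unrelated machines]
Let $c_r(\vec x)=g(\sum_s w_sx_s)$ with $w_s\ge0$ and $g$ increasing. Each copy is a machine, and its resources stand for job sizes. Equilibria exist by a lexicographic argument (Even-Dar et al.~\cite{EKM07}).
\end{example}

\begin{example}[Player-specific costs]
Let $c_r(\vec x)=g_r(\sum_s x_s)$ with $g_r$ non-decreasing. Each copy is a machine, and its resources stand for user types. Improving moves may cycle, but equilibria exist by an insertion argument (Milchtaich~\cite{Mil96}).
\end{example}

We ask whether this list can be completed to a characterization, and which kinds of existence arguments a complete list would need.

\subsection{Our results}

We call $\vec c$ \emph{consistent} if all singleton games on disjoint copies of $\vec c$ have a pure Nash equilibrium. We call it \emph{finite} if it is integer-valued and does not distinguish between loads of two or more. For a finite function, condition~\eqref{eq:hkm} can be checked by inspecting its table.

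\begin{enumerate}
\item Our main result, Theorem~\ref{thm:main}, turns any $\cls{NP}$ search problem $V$ into one finite cost function $\vec c_V$. This function is consistent if and only if every instance of $V$ has a solution. In that case $V$ and the equilibrium problem of $\vec c_V$ reduce to each other in polynomial time. Thus every existence theorem with efficiently checkable witnesses is equivalent to the consistency of a finite cost function.
\item Theorem~\ref{thm:undecidable} shows that consistency of finite cost functions is $\Pi^0_1$-complete. Hence no computably enumerable list of sufficient conditions covers all consistent functions. Moreover, the size of a smallest counterexample has no computable bound. For arbitrary strategy spaces, four copies and two players with a choice always suffice~\cite{HKM21}.
\item Theorem~\ref{thm:separable} is a short complement. If equilibria are also required after adding arbitrary separable costs, then only Example~1 remains.
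\item Theorem~\ref{thm:classes} gives consistent finite cost functions with $\cls{PPAD}$-complete and with $\cls{PPA}$-complete equilibrium problems. Unless $\cls{TFNP}=\cls{PLS}$, local search does not account for all consistent cost functions.
\end{enumerate}

Every strategic game can be written as an action graph game~\cite{JLB11}, so it is easy to encode a computation in one particular game. The difficulty in Theorem~\ref{thm:main} is that $\vec c_V$ is fixed and the strategy sets are arbitrary. They can freeze any player, connect gadgets in unintended ways, or mix parts of different computations. All these games must have equilibria. The cost function therefore has to ensure that every malformed computation can come to rest, while a correct one comes to rest only at a solution.

Our cost functions are not monotone and make use of ties. We leave open whether consistency is decidable for non-decreasing costs, or for the pairwise interactions of local effect games.

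\subsection{Related work}

Rosenthal~\cite{Ros73} proves existence for separable costs. Leyton-Brown and Tennenholtz~\cite{LT03} prove it for local effect games with symmetric linear interactions. Characterizations of guaranteed existence are known for weighted congestion games (Harks and Klimm~\cite{HK12}), player-specific costs (Gairing and Klimm~\cite{GK13}), and cost sharing rules (Gopalakrishnan et al.~\cite{GMW14}). The closest work is~\cite{HKM21}, from which we take the notion of consistency under disjoint unions. For matroid strategy spaces, which include singletons, that paper gives a sufficient condition based on Ackermann et al.~\cite{ARV09}. Individual singleton models continue to be settled one at a time; see Alimi et al.~\cite{Ali26} and Siialov et al.~\cite{SSZ26}.

Deciding whether one given game has a pure equilibrium is $\cls{NP}$-hard for graphical games~\cite{GGS05}, local effect games~\cite{DS08}, and action graph games~\cite{JL07}. These results do not address whether all games of a class have one.

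The class $\cls{TFNP}$ is due to Megiddo and Papadimitriou~\cite{MP91}, and $\cls{PPA}$ and $\cls{PPAD}$ to Papadimitriou~\cite{Pap94}. Fabrikant et al.~\cite{FPT04} show that computing pure equilibria of congestion games is $\cls{PLS}$-complete, and that general potential games capture all of $\cls{PLS}$. Theorem~\ref{thm:main} is an analogue for all of $\cls{TFNP}$. Goldberg and Katzman~\cite{GK22} prove $\cls{PPAD}$-completeness for approximate pure equilibria of Lipschitz games, whereas our equilibria are exact. Feder and Vardi~\cite{FV98} and Kun and Ne\v{s}et\v{r}il~\cite{KN08} show that certain fixed finite systems of local constraints capture every decision problem in $\cls{NP}$. There, malformed inputs need not be solvable.

We borrow two classical ideas. One is computation with a queue, which goes back to Post~\cite{Post43}. The other comes from asynchronous circuits: a gate that reacts only when its inputs agree, combined with alternating requests and acknowledgements (Muller and Bartky~\cite{MB59}).

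\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $\vec 1_r$ for the $r$-th unit vector. For $\vec c:\Z_{\ge0}^m\to\R^m$, the function $\vec c^k$ on $km$ resources applies $\vec c$ separately to each of $k$ disjoint copies of $[m]$. The \emph{neighborhood} of a resource is the set of resources on whose loads its cost depends.

A \emph{singleton game over $\vec c$} consists of a number $k$ and finitely many players. Each player has a non-empty set of resources of $\vec c^k$ as strategies. A profile selects one strategy per player and induces a load vector $\vec x$. A player on resource $r$ pays $c^k_r(\vec x)$. An \emph{equilibrium} always means a pure Nash equilibrium, that is, a profile in which no player can lower their cost by changing strategy. The \emph{size} of the game is the sum of the cardinalities of the strategy sets.

The function $\vec c$ is \emph{consistent} if every singleton game over $\vec c$ has an equilibrium. This is the notion of~\cite{HKM21} for the set $\{\vec c^k:k\ge1\}$, restricted to singleton strategies. The function is \emph{finite} if it is integer-valued and does not change when each $x_r$ is replaced by $\min\{x_r,2\}$. For a fixed consistent finite $\vec c$, let $\PNE(\vec c)$ be the problem of computing an equilibrium from the list of strategy sets.

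An \emph{$\cls{NP}$ search problem} $V$ is a polynomial-time relation between binary strings, called instances, and witnesses of polynomial length. It is given by a verifier with an explicit polynomial time bound. It is \emph{total} if every instance has a witness, and $\cls{TFNP}$ is the class of total problems. Clearly $\PNE(\vec c)\in\cls{TFNP}$.

\section{Singleton games with finite cost functions}

\begin{theorem}\label{thm:main}
From any $\cls{NP}$ search problem $V$ one can compute a finite cost function $\vec c_V$, with neighborhoods of size at most $52$, for which the following are equivalent:
\begin{enumerate}
\item $\vec c_V$ is consistent.
\item Every singleton game over $\vec c_V$ with two strategies per player has an equilibrium.
\item $V$ is total.
\end{enumerate}
If they hold, then $V$ has a polynomial-time many-one reduction to $\PNE(\vec c_V)$, and $\PNE(\vec c_V)$ has a polynomial-time Turing reduction to $V$.
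\end{theorem}

The implication from 1 to 2 is trivial. We first describe the idea behind the other two.

A gadget called a \emph{clock} sends its state along chains of \emph{cells} and receives an echo. If the echo is correct, some player in the clock wants to move. A cell is forced to pass the state on only when its inputs agree. We show that if the chains are wired in any way other than as a verification of an instance of $V$, they can be stalled, which spoils the echo and lets the clock rest. Correctly wired chains cannot be stalled. They spoil the echo only by storing a witness. Each clock has two identical \emph{tracks} of chains, which will allow us to deal with games containing many clocks.

\subsection{Queue programs and layouts}

A \emph{queue program} consists of a finite alphabet $\Sigma$ and a finite directed multigraph with distinct start and end nodes. Each arc carries a relation $T\subseteq\{0,1\}^3$ and an operation ``write $a$'' or ``read $a$'' with $a\in\Sigma$. A \emph{run} is a walk from start to end in which the string of letters written equals the string of letters read.

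A \emph{labeling} of a run with $L$ steps is a sequence of bits $b_0,\dots,b_L$ such that $(b_{k-1},\xi_k,b_k)$ lies in the relation of step $k$ for all $k\in[L]$. Here $\xi_k=0$ if step $k$ is a write. If step $k$ is the $j$-th read, then $\xi_k$ is the bit of the $j$-th write. One may think of $b_k$ as a one-bit register whose content is stored with each letter written.

\begin{lemma}\label{lem:queue}
From $V$ one can compute a queue program whose runs $\rho_I$ correspond bijectively to the instances $I$ of $V$. In polynomial time one can compute $\rho_I$ from $I$ and conversely, and one can compute a labeling of $\rho_I$ from any witness of $I$ and conversely.
\end{lemma}

\begin{proof}
By the Cook--Levin theorem, we can compute from $I$ a CNF formula $\varphi_I(y_1,\dots,y_n)$ whose satisfying assignments can be converted into witnesses of $I$ and back.

Consider a row of bits $y_1,\dots,y_{n+2}$ and the following instructions for $j\ge2$:
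\[
y_j:=0,\qquad y_j:=1,\qquad y_j:=y_{j-1}\oplus y_j,\qquad y_j:=y_{j-1}\vee y_j,\qquad \text{test } y_j=1 .
\]
Applying $\oplus$ at positions $h+1,\dots,n+1$ and then at positions $n,n-1,\dots,h+1$ adds $y_h\oplus\dots\oplus y_n$ to $y_{n+1}$ and restores all other bits. Doing this for $h$ and for $h+1$ adds $y_h$ alone. So we can place the value of any literal in $y_{n+1}$, accumulate a clause in $y_{n+2}$, and test it. This gives a list of polynomially many instructions whose tests all succeed exactly when the initial row satisfies $\varphi_I$.

The queue program writes an end marker and an arbitrary string $I$. From then on, its control is deterministic and depends only on the letters read. It computes the instruction list by the standard simulation of a Turing machine, rotating the queue a constant number of times per machine step. It then appends $n+2$ consecutive \emph{data letters}. All relations are $\{0,1\}^3$ unless specified below, so the bits first stored with the data letters are arbitrary.

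Whenever a data letter is read, it is immediately written back. The read has the relation $b_k=\xi_k$ and the write has the relation $b_k=b_{k-1}$, so rotations preserve the row. To execute an instruction at position $j$, the program marks the $j$-th data letter, using polynomially many rotations. When it reads this letter in the next rotation, we have $b_{k-1}=y_{j-1}$ and $\xi_k=y_j$. For this one read it uses the relation that expresses the instruction; for a test this is $b_k=\xi_k=1$. After the last instruction, the program empties the queue, reading the end marker last, and stops.

Because of the end marker, the program never attempts to read from an empty queue. By induction on the steps of any run, each read is therefore preceded by its write and returns the letter at the head of the queue. So the runs are exactly the computations described above. A labeling of $\rho_I$ consists of an initial row that passes all tests, the bits computed from it, and some unconstrained bits.
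\end{proof}

Fix this program. We realize its queue by two walks that exchange messages. There are \emph{channels} $\alpha_a$ ($a\in\Sigma$) and $\beta$, which have \emph{lane}~$1$, and channels $\gamma_a$ ($a\in\Sigma$) and $\delta$, which have lane~$3$. We define two graphs $H_A$ and $H_B$. Each of their arcs carries a relation and a \emph{side port}, which is an input or an output of some channel. Let
\[
\mathrm{Copy}=\{(b,\xi,b):b,\xi\in\{0,1\}\},\qquad \mathrm{Load}=\{(b,\xi,\xi):b,\xi\in\{0,1\}\}.
\]
The graph $H_A$ arises from the program by replacing each arc with a path of two arcs:
\[
(\text{write }a,\,T)\ \mapsto\ (\alpha_a^{\out},T)\,(\beta^{\inp},\mathrm{Copy}),\qquad
(\text{read }a,\,T)\ \mapsto\ (\gamma_a^{\inp},T)\,(\delta^{\out},\mathrm{Copy}).
\]
The graph $H_B$ has a node that is both start and end. For each $a\in\Sigma$ it has a cycle of four arcs through this node, called a \emph{block}:
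\[
(\alpha_a^{\inp},\mathrm{Load})\,(\beta^{\out},\mathrm{Copy})\,(\gamma_a^{\out},\mathrm{Copy})\,(\delta^{\inp},\mathrm{Copy}).
\]

A \emph{layout} consists of a start--end walk $A$ in $H_A$, a start--end walk $B$ in $H_B$, and, for each side input on these walks, a non-empty set of side outputs of the same channel that \emph{feed} it. These sets must be pairwise disjoint. For $\ell\in\{1,3\}$, let $D_\ell$ be the digraph whose vertices are the steps of the two walks. It has an arc from each step to the next step of the same walk, and an arc from each side output of lane $\ell$ to the input it feeds.

In the \emph{standard layout} of a run, $A$ is the subdivided run and the blocks of $B$ spell the string written. In each of the four families $\alpha,\beta,\gamma,\delta$, the $j$-th output feeds the $j$-th input.

\begin{lemma}\label{lem:layout}
A layout is the standard layout of a run if and only if $D_1$ and $D_3$ are both acyclic.
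\end{lemma}

\begin{proof}
Consider a standard layout. Inserting the $j$-th block of $B$ between the two steps of the $j$-th write, for all $j$, gives a topological order of $D_1$. Inserting its first three steps just before the $j$-th read and its last step just after that read gives one of $D_3$.

Conversely, let both digraphs be acyclic. Each family has at least as many outputs as inputs. The families $\alpha$ and $\beta$ show that there are equally many writes and blocks. The families $\gamma$ and $\delta$ show the same for reads and blocks. Hence feeding is a bijection in each family.

Fix a topological order of $D_1$. The first $j$ inputs of the family $\alpha$ are fed by $j$ distinct earlier outputs, so the $j$-th output precedes the $j$-th input. The same holds for $\beta$. Together with the order along the walks, this gives
\[
\alpha^{\out}(1)<\alpha^{\inp}(1)<\beta^{\out}(1)<\beta^{\inp}(1)<\alpha^{\out}(2)<\alpha^{\inp}(2)<\cdots ,
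\]
where the argument counts occurrences. In both families the $j$-th input is thus fed by one of the first $j$ outputs, and by induction by the $j$-th. The same argument applies to $\gamma$ and $\delta$ in $D_3$, with $A$ and $B$ exchanged. Since feeding preserves channels, the $j$-th write, block, and read all have the same letter.
\end{proof}

A \emph{valid assignment} of a standard layout consists of an initial bit and one bit per step of $A$ and $B$, such that each step's relation contains $(\text{previous bit},\xi,\text{own bit})$. The initial bit is the previous bit of both first steps. For a side input, $\xi$ is the bit of the step feeding it, and otherwise $\xi=0$. The $j$-th block of $B$ just carries the bit of the $j$-th write to the $j$-th read. Hence valid assignments restrict to labelings of the run, and every labeling extends to a valid assignment.

\subsection{The cost function}

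The function $\vec c_V$ is a disjoint union of \emph{gadgets}, namely one clock and one cell of each type. Games over $\vec c_V$ are thus games on arbitrarily many copies of these gadgets.

A gadget consists of \emph{inputs}, \emph{outputs}, and \emph{switches}. Inputs and outputs are single resources. A switch is a pair of resources, one for each value $0$ and $1$. A gadget is \emph{overloaded} if one of its resources has load at least two, or if both resources of one of its switches are used. Each resource $r$ has a \emph{level} $\lambda(r)\in\{1,2,\dots\}$, and we set
\[
c_r(\vec x)=\begin{cases}0&\text{if the gadget of $r$ is overloaded,}\\ 3\lambda(r)+\varepsilon_r(\vec x)&\text{otherwise.}\end{cases}
\]

It remains to define the levels and the \emph{offsets} $\varepsilon_r\in\{-1,0,1\}$ of a gadget that is not overloaded. The \emph{value} of an input is its load. A switch has value $b$ if its resource for $b$ is used, and value $\bot$ if neither is used. Each output has a \emph{signal} in $\{0,1,\bot\}$, which is determined by the switches.
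\begin{itemize}
\item An input has offset $0$.
\item An output has offset $-1$, $1$, or $0$ if its signal is $0$, $1$, or $\bot$, respectively.
\item The resource for value $b$ of a switch has offset $1$ if $b$ is \emph{rejected} by the rules below, and offset $0$ otherwise.
\end{itemize}
A player who chooses between an output and an input of the same level therefore copies a signal $0$ or $1$ to the input.

Most inputs and outputs come in groups of five, indexed by the \emph{lanes} $0,\dots,4$. Lanes $1,\dots,4$ are the \emph{main lanes}. A group of inputs $p_0,\dots,p_4$ \emph{shows} $w\in[4]$ if $(p_1,\dots,p_4)=\vec 1_w$ and $p_0=p_1$.

\paragraph{Cells.} There is one cell type for each \emph{track} $t\in\{1,2\}$, \emph{chain} $C\in\{A,B\}$, and arc $e$ of $H_C$. For each lane $i$, the cell has an input $p_i$, a switch $s_i$, and an output with signal $s_i$. We call $s_1,\dots,s_4$ \emph{main switches} and $s_0$ a \emph{shadow}. The cell also has the side port of $e$. A side output of lane $\ell$ has signal $s_\ell$. Let $\xi$ be the value of the side input, or $0$ if there is none.

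The cell is \emph{open} if its inputs $p_0,\dots,p_4$ show some $w$ and the following holds: if it has a side input of lane $\ell$ and $w\in\{\ell,\ell+1\}$, then $\xi=p_\ell$. Otherwise it is \emph{closed}. The cell is \emph{excused} if $p_0\ne p_1$, $s_1=s_3\ne\bot$, and $(p_1,\xi,s_1)$ lies in the relation of $e$.
\begin{itemize}
\item[(C1)] Value $b$ of a main switch $s_i$ is rejected iff the cell is open and $p_i\ne b$.
\item[(C2)] Value $b$ of $s_0$ is rejected iff $s_1=1-b$ and the cell is not excused.
\end{itemize}

\paragraph{The clock.} The clock has four switches $d_1,\dots,d_4$, called \emph{dials}, and two switches $z_1,z_2$, again called shadows. Identify $\{0,1\}^2$ with $[4]$. The \emph{state} of track $1$ is $(d_1,d_2)$, and that of track $2$ is $(d_3,d_4)$.

For each pair $(t,C)$, the clock has a group of five inputs and a group of five outputs. The output of lane $0$ has signal $z_t$. The output of a main lane $i$ has signal $1$ if the state of track $t$ is $i$, signal $0$ if it is another element of $[4]$, and signal $\bot$ if one of its dials is $\bot$.

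Track $t$ \emph{echoes} $w$ if both of its input groups show $w$. The clock echoes $y\in\{0,1\}^4$ if its tracks echo $(y_1,y_2)$ and $(y_3,y_4)$. Let $\iota(y)$ be the least $j\ge2$ with $y_j\ne y_{j-1}$, and let $\iota(0000)=\iota(1111)=1$.
\begin{itemize}
\item[(K1)] Value $b$ of $d_j$ is rejected iff the clock echoes some $y$ with $\iota(y)=j$, $y_j=b$, and $d_h=y_h$ for all $h\ne j$.
\item[(K2)] Value $b$ of $z_t$ is rejected iff the lane-$1$ outputs of track $t$ have signal $1-b$ and $p_0=p_1$ holds in at least one input group of track $t$.
\end{itemize}
So if no dial is $\bot$, some dial has a rejected value exactly when both tracks echo their own states.

\paragraph{Levels.} Each of the following sets of resources forms one level. The levels are numbered arbitrarily.
\begin{itemize}
\item For each $t$, $C$, main lane $i$, and node $q$ of $H_C$: the lane-$i$ outputs of the $(t,C)$-cells whose arc enters $q$, and the lane-$i$ inputs of those whose arc leaves $q$. The clock's lane-$i$ output for $(t,C)$ is included if $q$ is the start node, and its lane-$i$ input is included if $q$ is the end node.
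\item For each $t$ and $C$: all lane-$0$ inputs and outputs for $(t,C)$.
\item For each $t$ and each channel: all side ports of that channel in track $t$.
\item For each $j\in[4]$: the resources of the dial $d_j$.
\item The resources of all main switches.
\item The resources of all shadows.
\end{itemize}

A cell has $21$ resources and the clock has $52$. The function $\vec c_V$ is finite and computable from $V$. We will use two facts that can be read off the rules. First, in the absence of overload, the offset of a resource does not depend on the loads in its own level. Second, at most one value of a switch is rejected at a time.

\subsection{Proof of Theorem~\ref{thm:main}: 2. $\Rightarrow$ 3.}

The next lemma gives this implication and the reduction from $V$ to $\PNE(\vec c_V)$.

\begin{lemma}\label{lem:sound}
Given an instance $I$, one can construct in polynomial time a singleton game over $\vec c_V$ with two strategies per player, such that every equilibrium yields a witness of $I$ in polynomial time.
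\end{lemma}

\begin{proof}
Take one clock. For each track, take one cell for each step of the standard layout of $\rho_I$. Each switch gets a player who chooses between its two resources. For each track, chain, and lane, add players that link the clock to the first cell, each cell to the next, and the last cell to the clock. Such a player chooses between the output of one gadget and the input of the following one. In the same way, link each side output to the input it feeds.

No gadget can be overloaded, and both strategies of each player have the same level. In an equilibrium, therefore, no switch has a rejected value, and each input equals the signal of the output linked to it.

Suppose that $z_t$ equals the signal of the clock's lane-$1$ outputs in track $t$. By (C2) and induction along the chains, every cell of this track has $p_0=p_1$ and $s_0=s_1$. Let $w$ be the state of the track, and choose $\ell\in\{1,3\}$ with $w\in\{\ell,\ell+1\}$. We show along a topological order of $D_\ell$ that every cell has $(s_1,\dots,s_4)=\vec 1_w$. By induction, the inputs of the cell show $w$. If it has a side input of lane $\ell$, its value is the $\ell$-th entry of $\vec 1_w$, which is $p_\ell$. So the cell is open, and (C1) gives the claim. Consequently track $t$ echoes its state.

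By (K1) this cannot happen in both tracks. Hence, in some track $t$, the shadow $z_t$ differs from the lane-$1$ signal. By (K2), the last cells of both chains have $s_0\ne s_1$. By (C2), a cell with $s_0\ne s_1$ is excused. In particular it has $p_0\ne p_1$, so the preceding cell, if any, also has $s_0\ne s_1$. Thus all cells of the track are excused. Their values $s_1=s_3$, together with the clock's lane-$1$ signal as initial bit, form a valid assignment. Lemma~\ref{lem:queue} turns it into a witness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: 3. $\Rightarrow$ 1.}

Let $V$ be total and consider an arbitrary singleton game over $\vec c_V$. We construct an equilibrium in polynomial time with an oracle for $V$. This proves the implication and the second reduction.

We first simplify the game. Call it \emph{reduced} if the following hold.
\begin{itemize}
\item[(R1)] No profile overloads a gadget.
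\item[(R2)] No player has strategies $r\ne r'$ such that $r$ costs at most as much as $r'$ against every choice of the other players.
\item[(R3)] A player who has both resources of a switch as strategies has no further strategy.
\end{itemize}

\begin{lemma}\label{lem:reduce}
In polynomial time one can compute a reduced game whose equilibria extend to equilibria of the given game.
\end{lemma}

\begin{proof}
If a gadget can be overloaded, then two players suffice to do so. Place them accordingly, and place every other player with a strategy in this gadget on such a strategy. All these players pay $0$, the least possible cost, and no other player can enter the gadget. Remove the gadget and these players, and repeat. This establishes (R1).

Now each resource is available to at most one player. A comparison of two strategies thus involves only a constant number of players, so (R2) can be tested in polynomial time. If it fails, delete $r'$.

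If (R2) holds, the strategies of each player lie in one level, because the cost ranges of the levels are disjoint. If (R3) fails, delete the further strategies. One of the two resources of the switch always has offset $0$, which is minimal in that level.

In both cases, equilibria of the smaller game are equilibria of the larger one. We repeat until no deletion applies.
\end{proof}

From now on the game is reduced. A switch is \emph{live} if its two resources form the strategy set of a player. A \emph{wire} is a player with at least two strategies, one of which is an input. Every other player with at least two strategies is \emph{loose}. An input, switch, or signal \emph{varies} if it is $0$ in some profile and $1$ in another.

\begin{lemma}\label{lem:live}
The following statements hold.
\begin{itemize}
\item[(a)] A switch varies if and only if it is live. Each value of a live switch is rejected in some profile.
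\item[(b)] An input varies if and only if it belongs to a wire. A wire has exactly one input. Its other strategies are outputs whose signals vary.
\item[(c)] If a main switch $s_i$ is live, then $p_i$ varies. If $s_0$ is live, then so is $s_1$.
\item[(d)] If some switch of a clock is live, then all its dials are live and all its main-lane inputs vary. We then call the clock \emph{live}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If a switch varies, both of its resources are available. By (R1) they belong to the same player, and by (R3) the switch is live. A value that is never rejected would violate (R2).

(b) The first claim follows from (R1). Two inputs of one level always have equal cost, so (R2) excludes a second input. Comparing an output with the input, (R2) shows that the output has offset $-1$ in some profile and $1$ in another.

(c) Both values of the switch are rejected in some profile. Apply (C1), or (C2) and (a).

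(d) If a shadow is live, then a lane-$1$ signal varies by (K2), so some dial is live. Suppose that $d_j$ is live for some $j\ge2$. Rejecting its value $b$ requires $d_{j-1}=1-b$, so $d_{j-1}$ is live as well. Hence $d_1$ is live. Rejecting its value $b$ requires that the clock echoes $bbbb$ and that all other dials have value $b$. So all dials are live, and each track can echo $00$ and $11$. Since $d_2$ is live, track $1$ can echo $01$ and $10$. Since $d_4$ is live, so can track $2$. Thus each input group can show every $w\in[4]$.
\end{proof}

We say that the outputs of a wire \emph{feed} its input. A counting argument now shows that main lanes can neither merge nor break off.

\begin{lemma}\label{lem:perm}
Fix $t$, $C$, and a main lane $i$. Let $S$ consist of the live clocks and the $(t,C)$-cells whose switch $s_i$ is live. There is a permutation $\sigma$ of $S$ such that the wires for $(t,C,i)$ are exactly the following: for each $u\in S$, one wire that chooses between the output of $u$ and the input of $\sigma(u)$.
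\end{lemma}

\begin{proof}
Each member of $S$ has one input and one output for $(t,C,i)$. By Lemma~\ref{lem:live}, these $|S|$ inputs belong to distinct wires. Every wire for $(t,C,i)$ has at least one output, and all its outputs are at members of $S$. There are only $|S|$ such outputs, and by (R1) no two wires share one.
\end{proof}

Starting at a live clock and following $\sigma$ until the next clock gives a \emph{strand}. By the choice of levels, the cells of a strand spell a start--end walk in $H_C$.

For a live clock $v$ and a track $t$, the \emph{unit} $U(v,t)$ is the following set of live switches:
\begin{itemize}
\item the two dials of track $t$, and $z_t$ if it is live;
\item for both chains and each main lane $i$, the switches $s_i$ on the lane-$i$ strand that leaves $v$ in track $t$;
\item the live shadows of the cells on the two lane-$1$ strands among these.
\end{itemize}
The units are disjoint. The remaining live switches are main switches on cycles of some $\sigma$ that contain no clock, and shadows of cells on such cycles in lane $1$. We fix all of these to $0$. An output of a wire is \emph{in} a unit if its signal is determined by switches of that unit.

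A \emph{setting} assigns a value $0$ or $1$ to each live switch. We give the input of each wire the minimum of the signals that feed it. All other inputs are constant. The setting is \emph{good} if no live switch has a rejected value, wherever the loose players are.

\begin{lemma}\label{lem:extend}
A good setting can be extended to an equilibrium in polynomial time.
\end{lemma}

\begin{proof}
The players of the live switches have offset $0$, which is optimal. Place each wire on an output with signal $0$ if it has one, and on its input otherwise. This is a best response and produces the stated input values. Both facts hold wherever the loose players are.

The inputs are now fixed, so each clock echoes at most one $y$. Hence at most one of its dial resources can be rejected; call this resource \emph{exposed}. Its offset depends only on dial resources that are not exposed. Place each loose player on a dial level on an unexposed strategy, if there is one. The other loose players on dial levels then face fixed costs and choose optimally.

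Next, let the loose players on main switches choose optimally, then those on shadows, and finally those on outputs. The choices of each of these groups affect only the costs of later groups.
\end{proof}

It remains to find a good setting. We set the units one after another.

The \emph{plain setting} of a unit \emph{in state $w$} gives its track the state $w$, its main switches of lane $w$ the value $1$, and its other main switches the value $0$. Each shadow of the unit copies the lane-$1$ signal of its gadget and track. To \emph{cut} a strand at a cell $u$ means to complement the strand's switches in $u$ and in all later cells. Shadows continue to copy lane $1$.

Consider a plain setting with at most one cut per strand. No shadow has a rejected value. Every main switch satisfies $s_i=p_i$, except at the cell where its strand is cut. So no main switch has a rejected value, provided that the cells at which we cut are closed. For the same reasons, no switch that we fixed to $0$ has a rejected value.

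A setting of $U(v,t)$ \emph{stops} $v$ if the following holds however the remaining units are set and the loose players are placed: no main switch or shadow of $U(v,t)$ has a rejected value, and track $t$ of $v$ does not echo its state. By (K1), none of the four dials of a stopped clock has a rejected value. The next lemma is the core of the proof.

\begin{lemma}\label{lem:stop}
Suppose that some units have been set and that $U=U(v,t)$ is unset. Then we can stop $v$ by setting $U$ and giving at most one other unset unit a plain setting. That unit belongs to a clock other than $v$. This takes polynomial time and at most one call to an oracle for $V$.
\end{lemma}

\begin{proof}
Wires never join different tracks. So any other unit that feeds an input of track $t$ belongs to another clock. We use the first of the following cases that applies.

\medskip\noindent\emph{Case 1: A main-lane input of $v$ in track $t$ is fed from outside $U$.}
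By Lemma~\ref{lem:perm}, a single output feeds it. If this output is in an unset unit, give that unit any plain setting. The value of the input is now fixed. Let $j$ be its lane, and set $U$ plainly in a state $w$ such that the $j$-th entry of $\vec 1_w$ differs from this value. Then track $t$ does not echo $w$.

In the remaining cases, all eight strands of $U$ return to $v$, so any cut prevents the track from echoing its state. To stop $v$, it suffices to cut at least one strand and to cut only at closed cells.

\medskip\noindent\emph{Case 2: Some cell $u$ lies on a strand of $U$, say of lane $i$, but not on all four strands of $U$ in its chain.}
Let $J$ be the set of lanes of the strands that miss $u$. By Lemma~\ref{lem:perm}, each input $p_j$ of $u$ with $j\in J$ is constant or is fed by a single output outside $U$. If one such $p_j$ is fed from an unset unit, set that unit plainly in state $j$.

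Now either some $p_j$ with $j\in J$ is fixed to $1$, or all of them are fixed to $0$. Set $U$ plainly, in state $i$ in the first case and in a state from $J$ in the second. Cut the strand of lane $i$ at $u$. Among the four main-lane inputs of $u$, either at least two are $1$ or none is. So $u$ is closed.

\medskip\noindent\emph{Case 3: Two strands of $U$ in the same chain visit their cells in different orders.}
Let their lanes be $i$ and $j$, and let $u$ and $u'$ be their respective cells at the first position where they differ. Both strands have the same set of cells. So $u'$ comes after $u$ in lane $i$, and $u$ comes after $u'$ in lane $j$.

Set $U$ plainly in a state $w\notin\{i,j\}$. Cut lane $i$ at $u$ and lane $j$ at $u'$. Then $u$ has $p_j=p_w=1$ and $u'$ has $p_i=p_w=1$. Both cells are closed.

In the remaining cases, the four strands of each chain traverse the same sequence of cells. Consider the lane-$0$ inputs and side inputs of these cells, and the two lane-$0$ inputs of $v$ in track $t$. Call such an input \emph{controlled} if at least one output in $U$ feeds it, and all other outputs that feed it have already been fixed to signal $1$.

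\medskip\noindent\emph{Case 4: One of these inputs is not controlled.}
If it is fed from an unset unit other than $U$, set that unit plainly in state $2$. All signals of that unit in lanes $0$, $1$, and $3$ are then $0$, so the input is fixed to $0$. Otherwise the input is already fixed, since it is either not fed from $U$ or is fed by an output fixed to $0$.

Let $\ell$ be the lane of the input if it is a side input, and let $\ell=1$ otherwise. Choose $w\in\{\ell,\ell+1\}$ such that the $\ell$-th entry of $\vec 1_w$ differs from the value of the input. Set $U$ plainly in state $w$. If the input belongs to $v$, then its group has $p_0\ne p_1$ and there is no echo. If it belongs to a cell, cut any one strand at that cell. The cell has $p_0\ne p_1$ or $\xi\ne p_\ell$, so it is closed.

In the remaining cases all these inputs are controlled, so we may ignore the outputs outside $U$. The two cell sequences and the wires between their side ports then form a layout. In a chain with $L$ cells, number the cells $1,\dots,L$. Give the outputs of $v$ position $0$ and its inputs position $L+1$.

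\medskip\noindent\emph{Case 5: The lane-$0$ input at some position $k$ is fed from a position $k'\ge k$.}
Then $1\le k\le k'\le L$. Set $U$ plainly in state $1$ and cut lane $1$ at position $k$. The shadow at position $k'$ is $0$. So the cell at position $k$ has $p_0=0$ and $p_1=1$, and it is closed.

In the remaining cases, each lane-$0$ input is fed only from earlier positions. No output feeds two inputs, so by induction the input at position $k$ is fed exactly from position $k-1$. In particular, $z_t$ and the shadows of all cells on the two chains are live.

\medskip\noindent\emph{Case 6: The digraph $D_\ell$ of the layout has a cycle, for some $\ell\in\{1,3\}$.}
Let $F$ be the set of cells that are reachable in $D_\ell$ from this cycle. Set $U$ plainly in state $\ell$. In each chain that meets $F$, cut lane $\ell$ at the first cell in $F$. Then $s_\ell=0$ holds exactly on $F$.

A cell at which we cut has an in-neighbor in $F$, and its predecessor on the chain is not in $F$. So it has a side input of lane $\ell$ that is fed from $F$. Thus $\xi=0$ and $p_\ell=1$, and the cell is closed.

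\medskip\noindent\emph{Case 7: Both $D_1$ and $D_3$ are acyclic.}
By Lemmas~\ref{lem:layout} and~\ref{lem:queue}, we have the standard layout of a run $\rho_I$. Since $V$ is total, the oracle returns a witness of $I$. From it we compute a valid assignment, with initial bit $b_0$.

Give the track state $1$ if $b_0=1$ and state $2$ otherwise, and put $z_t=1-b_0$. In a cell with bit $b$, put
\[
s_1=s_3=b,\qquad s_0=1-b,\qquad s_2=s_4=0 .
\]
Lane $0$ runs parallel to lane $1$, so $p_0\ne p_1$ holds in all these cells and in both input groups of $v$ in track $t$. Hence all these cells are closed, and they are excused because the assignment is valid. By (C1), (C2), and (K2), no main switch or shadow of $U$ has a rejected value. The track does not echo, so $v$ is stopped.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. We process the live clocks one at a time and maintain the following invariant. All processed clocks are stopped and have both units set. Among all units of the unprocessed clocks, at most one is set, and its setting is plain.

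If such a unit exists, let $v$ be its clock. Otherwise let $v$ be any unprocessed clock. As $v$ has two tracks, one of its units is unset, and we apply Lemma~\ref{lem:stop} to it. If the other unit of $v$ is still unset, we set it plainly. The lemma sets at most one unit of another clock, so the invariant is preserved.

At the end all live clocks are stopped, so no live dial has a rejected value. Each unit either has a plain setting or stops its clock, so no other live switch has a rejected value. The setting is good, and Lemmas~\ref{lem:extend} and~\ref{lem:reduce} yield an equilibrium of the given game. \qed

\section{Undecidability of consistency}

\begin{theorem}\label{thm:undecidable}
Deciding whether a finite cost function, given by its table, is consistent is $\Pi^0_1$-complete. This remains true for neighborhoods of size at most $52$, and also if only games with two strategies per player are considered.
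\end{theorem}

\begin{proof}
One can enumerate all singleton games over $\vec c$ and check each for an equilibrium, so the problem is in $\Pi^0_1$. For hardness, let $M$ be a Turing machine. Define $V_M$ by letting the empty string be a witness of $I$ if $M$ does not halt within $|I|$ steps on empty input, with no other witnesses. Then $V_M$ is total if and only if $M$ does not halt. Apply Theorem~\ref{thm:main}.
\end{proof}

It follows that the consistent finite cost functions cannot be computably enumerated. Any effective system of sufficient conditions therefore misses some of them. It also follows that no computable function of $\vec c$ bounds the size of a smallest game without equilibrium, because such a bound would give a decision procedure.

Approximation does not help. Fix an integer $K\ge2$ and replace each cost value $k$ by $K^k$. Each player pays for one resource, so the equilibria do not change. Every improving move now reduces the player's cost by a factor of at least $K$. Hence Theorems~\ref{thm:main} and~\ref{thm:undecidable} also hold for approximate equilibria with any fixed multiplicative factor.

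\section{Singleton games with arbitrary separable terms}

A simple characterization returns if only the interaction between resources is prescribed. Call $\vec f$ \emph{separable} if each $f_r$ depends only on $x_r$. Identity~\eqref{eq:jacobi} below is the first of the necessary conditions that~\cite{HKM21} derives for arbitrary strategy spaces. Its sufficiency for singletons is the usual potential argument~\cite{MS96}.

\begin{theorem}\label{thm:separable}
For $\vec c:\Z^m_{\ge0}\to\R^m$, the following are equivalent:
\begin{enumerate}
\item For all $k$ and all separable $\vec f$, every singleton game with costs $\vec c^k+\vec f$ has an equilibrium.
\item For all $\vec x$ and all $r\ne s$,
\begin{equation}\label{eq:jacobi}
c_r(\vec x+\vec 1_r+\vec 1_s)-c_r(\vec x+\vec 1_r)=c_s(\vec x+\vec 1_r+\vec 1_s)-c_s(\vec x+\vec 1_s).
\end{equation}
\item There is a function $\Phi$ with $c_r(\vec x)=\Phi(\vec x)-\Phi(\vec x-\vec 1_r)$ whenever $x_r\ge1$.
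\end{enumerate}
\end{theorem}

\begin{proof}
2. $\Rightarrow$ 3.: Build up $\vec x$ one unit at a time, and let $\Phi(\vec x)$ be the sum of the costs that the units pay on arrival. By~\eqref{eq:jacobi}, exchanging two consecutive units does not change the sum. So $\Phi$ is well defined and has the required property.

3. $\Rightarrow$ 1.: The sum of $\Phi$ over all copies, plus $\sum_r\sum_{j=1}^{x_r}f_r(j)$, is an exact potential.

1. $\Rightarrow$ 2.: Suppose that the two sides of~\eqref{eq:jacobi} are $a>b$. Put $\mu=(a+b)/2$ and $\eta=(a-b)/4$. Take two copies of $\vec c$, and create the load $\vec x$ in the first by players with one strategy. Let $u$ be a resource of the second copy. Player $1$ chooses between $r$ and $u$, and player $2$ between $s$ and $u$.

Choose $\vec f$ so that $u$ costs $0$ at load one and $-\mu$ at load two, $r$ costs $-\mu-\eta$ in the profile $(r,u)$, and $s$ costs $-\mu+\eta$ in the profile $(u,s)$. In the profile $(r,s)$, the players then pay $\eta$ and $-\eta$. Each move in the cycle
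\[
(u,u)\to(r,u)\to(r,s)\to(u,s)\to(u,u)
\]
lowers the cost of the moving player by $\eta$, so there is no equilibrium.
\end{proof}

For local effect games, where $c_r(\vec x)=f_r(x_r)+\sum_{s\ne r}f_{s,r}(x_s)$, identity~\eqref{eq:jacobi} says that $f_{s,r}$ and $f_{r,s}$ are affine with the same slope. So the condition of Leyton-Brown and Tennenholtz~\cite{LT03} is also necessary once the functions $f_r$ may be chosen freely.

\section{Complexity of computing equilibria}

For integer costs of the form~\eqref{eq:hkm} that can be evaluated efficiently, computing an equilibrium of a singleton game is a local search problem and lies in $\cls{PLS}$. General consistent cost functions obey no such restriction.

\begin{theorem}\label{thm:classes}
Up to polynomial-time Turing equivalence, the problems $\PNE(\vec c)$ for consistent finite $\vec c$ are exactly the problems in $\cls{TFNP}$. Moreover:
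\begin{enumerate}
\item For each of the classes $\cls{PLS}$, $\cls{PPAD}$, and $\cls{PPA}$, there is a consistent finite $\vec c$ such that $\PNE(\vec c)$ is complete for the class.
\item The problem $\PNE(\vec c)$ lies in $\cls{PLS}$ for all consistent finite $\vec c$ if and only if $\cls{TFNP}=\cls{PLS}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion and statement 2 follow from Theorem~\ref{thm:main} and $\PNE(\vec c)\in\cls{TFNP}$. For statement 1, let $V$ be complete for the class. The many-one reduction of Theorem~\ref{thm:main} shows that $\PNE(\vec c_V)$ is hard. The Turing reduction shows membership, because Buss and Johnson~\cite{BJ12} prove that $\cls{PLS}$, $\cls{PPAD}$, and $\cls{PPA}$ are closed under polynomial-time Turing reductions.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ARV09} H.~Ackermann, H.~R\"oglin, and B.~V\"ocking. Pure Nash equilibria in player-specific and weighted congestion games. \emph{Theoret. Comput. Sci.} 410, 2009.
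\bibitem{Ali26} M.~Alimi, M.~de la Haye, P.~Lenzner, \v{S}.~Schierreich, A.~Skopalik, and M.~Wunderlich. An entropy potential for type-composition games. arXiv:2606.14428, 2026.
\bibitem{BJ12} S.~Buss and A.~Johnson. Propositional proofs and reductions between NP search problems. \emph{Ann. Pure Appl. Logic} 163, 2012.
\bibitem{DS08} J.~Dunkel and A.~Schulz. On the complexity of pure-strategy Nash equilibria in congestion and local-effect games. \emph{Math. Oper. Res.} 33, 2008.
\bibitem{EKM07} E.~Even-Dar, A.~Kesselman, and Y.~Mansour. Convergence time to Nash equilibrium in load balancing. \emph{ACM Trans. Algorithms} 3, 2007.
\bibitem{FPT04} A.~Fabrikant, C.~Papadimitriou, and K.~Talwar. The complexity of pure Nash equilibria. In \emph{Proc. STOC}, 2004.
\bibitem{FV98} T.~Feder and M.~Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. \emph{SIAM J. Comput.} 28, 1998.
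\bibitem{GK13} M.~Gairing and M.~Klimm. Congestion games with player-specific costs revisited. In \emph{Proc. SAGT}, 2013.
\bibitem{GK22} P.~Goldberg and M.~Katzman. PPAD-complete pure approximate Nash equilibria in Lipschitz games. arXiv:2207.09962, 2022.
\bibitem{GMW14} R.~Gopalakrishnan, J.~Marden, and A.~Wierman. Potential games are necessary to ensure pure Nash equilibria in cost sharing games. \emph{Math. Oper. Res.} 39, 2014.
\bibitem{GGS05} G.~Gottlob, G.~Greco, and F.~Scarcello. Pure Nash equilibria: Hard and easy games. \emph{J. Artificial Intelligence Res.} 24, 2005.
\bibitem{HK12} T.~Harks and M.~Klimm. On the existence of pure Nash equilibria in weighted congestion games. \emph{Math. Oper. Res.} 37, 2012.
\bibitem{HKM21} T.~Harks, M.~Klimm, and J.~Matuschke. Pure Nash equilibria in resource graph games. \emph{J. Artificial Intelligence Res.} 72:185--213, 2021. arXiv:2007.09017.
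\bibitem{JCL17} A.~Jiang, H.~Chan, and K.~Leyton-Brown. Resource graph games: A compact representation for games with structured strategy spaces. In \emph{Proc. AAAI}, 2017.
\bibitem{JL07} A.~Jiang and K.~Leyton-Brown. Computing pure Nash equilibria in symmetric action graph games. In \emph{Proc. AAAI}, 2007.
\bibitem{JLB11} A.~Jiang, K.~Leyton-Brown, and N.~Bhat. Action-graph games. \emph{Games Econom. Behav.} 71, 2011.
\bibitem{KN08} G.~Kun and J.~Ne\v{s}et\v{r}il. Forbidden lifts (NP and CSP for combinatorialists). \emph{European J. Combin.} 29, 2008.
\bibitem{LT03} K.~Leyton-Brown and M.~Tennenholtz. Local-effect games. In \emph{Proc. IJCAI}, 2003.
\bibitem{MP91} N.~Megiddo and C.~Papadimitriou. On total functions, existence theorems and computational complexity. \emph{Theoret. Comput. Sci.} 81, 1991.
\bibitem{Mil96} I.~Milchtaich. Congestion games with player-specific payoff functions. \emph{Games Econom. Behav.} 13, 1996.
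\bibitem{MS96} D.~Monderer and L.~Shapley. Potential games. \emph{Games Econom. Behav.} 14, 1996.
\bibitem{MB59} D.~Muller and W.~Bartky. A theory of asynchronous circuits. In \emph{Proc. International Symposium on the Theory of Switching}, 1959.
\bibitem{Pap94} C.~Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. \emph{J. Comput. System Sci.} 48:498--532, 1994.
\bibitem{Post43} E.~Post. Formal reductions of the general combinatorial decision problem. \emph{Amer. J. Math.} 65, 1943.
\bibitem{Ros73} R.~Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{Internat. J. Game Theory} 2, 1973.
\bibitem{SSZ26} G.~Siialov, A.~Suzdaltsev, and I.~Zhukov. Congestion games with resource-dependent weights and weight-scaled payoff functions. arXiv:2612.37137, 2026.
\end{thebibliography}

\end{document}
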